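# Area growth and splitting of capillary graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stable graphs with prescribed mean curvature $-f(u)$ and locally constant Dirichlet and Neumann data. Colombo, Farina, Magliaro, Mari and Rigoli proved a splitting theorem for such graphs when $u$ is bounded below, $f(u)$ is bounded, and further conditions hold. In $\mathbb R^2$ we prove it for every $f\in C^1$, replacing all these assumptions by boundedness of the Dirichlet data. On manifolds of any dimension we prove a theorem that contains theirs. For bounded boundary data it covers every polynomial, exponential or periodic $f$, with no bound on $u$. We also classify the constant mean curvature capillary graphs over planar domains with connected boundary.

## 1. Introduction

A liquid at rest in a vertical tube with cross-section $\Omega$ lies below a graph whose mean curvature is proportional to its height and which meets the wall at a fixed angle [Fi]. If every contact line is horizontal, the height solves an overdetermined problem of the form

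$$
\begin{cases}\operatorname{div}\dfrac{\nabla u}{\sqrt{1+|\nabla u|^2}}+f(u)=0&\text{in }\Omega,\\[2mm] u=b_j,\quad \partial_\eta u=c_j&\text{on }\partial_j\Omega .\end{cases}\tag{1.1}
$$

Throughout, $\Omega$ is a $C^2$ domain in a complete Riemannian manifold $M^n$, with inward normal $\eta$ and boundary components $\partial_j\Omega$, possibly infinitely many. The $b_j,c_j$ are constants, $f\in C^1(\mathbb R)$, and $u\in C^3(\Omega)\cap C^2(\overline\Omega)$. We use the following notation.

- $\partial_\star\Omega$ is the union of the components with $c_j\neq0$, and $\partial_\star^b\Omega=\partial_\star\Omega\cap\{u\ne b\}$.
- $r$ is the distance from a fixed origin, $B_R=\{r<R\}$, and $V(R)=|\Omega\cap B_R|$.

A solution is *stable* if its linearized operator is non-negative on test functions compactly supported in $\Omega$. This always holds when $f'(u)\le0$.

Bounded and exterior domains were treated by moving planes in [Se, Si]. The study of unbounded boundaries began with Colombo, Mari and Rigoli [CMR], for constant $f$. For planar domains with connected boundary, Cui [Cu] classified the positive solutions with $f=0$. Lian and Sicbaldi [LS] treated bounded positive solutions with bounded gradient, under a condition on the primitive of $f$.

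The most general splitting result that we know is [CFMMR, Theorem 8]. Suppose that $\operatorname{Ric}\ge0$ in $\Omega$, that $u$ is stable, and that a bounded Killing field $X$ on $\overline\Omega$ satisfies

$$
c_j\langle\eta,X\rangle\ge0\ \text{ for all }j,\qquad c_j\langle\eta,X\rangle\not\equiv0\ \text{ for some }j.\tag{1.2}
$$

The conclusion is that $(\Omega,u)$ **splits**. This means that $\Omega$ is a Riemannian product $(0,a)\times N$, with $a\le\infty$ and $N$ complete and totally geodesic, that $u$ is a strictly monotone function of the first coordinate $t$, and that $\langle\partial_t,X\rangle$ is constant. The theorem assumes in addition that $V(R)=o(R^2\log R)$, that $\inf u>-\infty$, and that one of the following holds:

- (A) $-C\le f(u)\le0$, and $u$ is constant on $\partial_\star\Omega$;
- (B) $-C\le f(u)\le0$, $u$ is bounded on $\partial_\star\Omega$, and $\mathcal H^{n-1}(\partial^b_\star\Omega\cap B_R)=o(R^2\log R)$ for some $b$;
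- (C) $u$ is bounded, and constant on $\partial_\star\Omega$;
- (D) $f(u)$ and the $c_j$ are bounded, $f'(u)\le0$, and the sectional curvature of $M$ is bounded below.

**Question.** Does the splitting persist without the lower bound on $u$ and without (A)–(D)?

In the plane the answer is yes as soon as the Dirichlet data are bounded.

**Theorem 1.** *Let $f\in C^1(\mathbb R)$ be arbitrary, and let $u$ be a stable solution of (1.1) in $\Omega\subset\mathbb R^2$ that is bounded on $\partial_\star\Omega$. If a constant vector $X$ satisfies (1.2), then $\Omega$ is a half-plane or a strip, and $u$ is one-dimensional and strictly monotone.*

The boundedness assumption is automatic when $\partial_\star\Omega$ has finitely many components. The proof also applies when there is no boundary.

**Corollary 2.** *For every $f\in C^1(\mathbb R)$, every stable solution of the equation in (1.1) on the whole of $\mathbb R^2$ is one-dimensional.*

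This was known under additional assumptions, such as a gradient bound [FSV]; see [Xu] for power nonlinearities. The analogue for the Laplacian is false, as harmonic polynomials show.

In higher dimensions we need a condition on $f$ at infinity.

**Definition 3.** We call $f$ *tame at $+\infty$* if one of the following holds as $t\to+\infty$:

- (T1) $tf(t)$ is bounded above;
- (T2) $f$ is eventually positive and $f'=o(f^2)$;
- (T3) $f$ and $f'$ are bounded, and $\liminf\int_t^{t+L}f^2>0$ for some $L>0$.

It is *tame at $-\infty$* if $-f(-t)$ is tame at $+\infty$. It is *tame along $u$* if it is tame at each end of $\mathbb R$ towards which $u$ is unbounded.

Polynomials, the powers $\pm|t|^{p-1}t$ with $p\geq 1$, exponentials and periodic functions are tame at both ends. Every $f$ is tame along a bounded $u$.

**Theorem 4.** *Let $\operatorname{Ric}\ge0$ in $\Omega\subset M^n$, let $u$ be a stable solution of (1.1), and let $X$ be a bounded Killing field on $\overline\Omega$ satisfying (1.2). Suppose that we are in one of the following cases:*

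- *(a) $f$ is tame along $u$, both $u$ and $|\nabla u|$ are bounded on $\partial_\star\Omega$, and $\mathcal V=V$;*
- *(b) $f$ is tame along $u$, $u$ is bounded on $\partial_\star\Omega$, and $\mathcal V(R)=V(R)+\mathcal H^{n-1}(\partial_\star^b\Omega\cap B_R)$ for some $b$;*
- *(c) $f'(u)\le0$, the $c_j$ are bounded, $u$ is bounded on one side, and $\mathcal V=V$.*

*Then $(\Omega,u)$ splits provided that*

$$
\int^\infty\frac{R\,dR}{\mathcal V(R)}=\infty.\tag{1.3}
$$

**Remark 5.**

- Theorem 4 contains [CFMMR, Theorem 8]. Cases (A), (B) and (C) fall under (b). Case (D) falls under (c), which needs no bound on $f(u)$ or on the sectional curvature.
- If $\partial_\star\Omega$ has finitely many components and $f$ is tame, case (a) removes both the lower bound and (A)–(D).
- Condition (1.3) is the classical volume test for parabolicity [Gr]. It allows, for example, growth like $R^2\log R\,\log\log R$.

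Our last result needs no transversality, sign or growth assumption.

**Theorem 6.** *Let $\Omega\subset\mathbb R^2$ have non-empty connected boundary, and let $u$ be a non-constant solution of (1.1) with $f\equiv H$.*

- *(i) If $H\ne0$, then $\Omega$ is a disc and the graph is a spherical cap.*
- *(ii) If $H=0$, then either $\Omega$ is a half-plane and $u$ is affine, or $\Omega$ is the exterior of a disc and the graph lies in a vertical catenoid.*

This extends [CFMMR, Theorem 3(i)], which assumes that $\inf u>-\infty$ and that $\langle\eta,v\rangle$ has a sign for some unit vector $v$. For the semilinear counterpart see [RRS].

We do not settle the Question completely. It remains open for general unbounded boundary data, even in the plane, and for non-tame $f$ outside $\mathbb R^2$.

Our contribution consists of area estimates for the graph. Once they are available, the splitting follows from the results of [CFMMR]. For Theorem 4, we bound the flux through the boundary by means of the Jacobi equation, and the flux at large heights by means of stability.

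Theorem 1 requires an intrinsic argument. Let $F'=f$. Stability, through Pogorelov's method [Po, BC], forces $F(u)$ to grow at most logarithmically. A potential for the stress-energy tensor then embeds intrinsic balls in the plane with controlled distortion. For $f=0$ this is essentially the map in Nitsche's proof of Bernstein's theorem [Ni], and a similar potential is used for semilinear systems in [Sm]. The same potential lets us run Weinberger's argument [We] on unbounded domains in Theorem 6. Compare [EK], where that argument is extended to domains of finite volume for the Laplacian.

Section 2 collects integral inequalities. Sections 3 and 4 contain the area estimates in manifolds and in the plane. The theorems are proved in Section 5.

## 2. Stability and integral inequalities

Set
$$W=\sqrt{1+|\nabla u|^2},\qquad \Theta=1/W,\qquad \zeta=\nabla u/W,\qquad s=|\zeta|.$$
The graph metric $g=\langle\,,\rangle+du^2$ has norm $\|\cdot\|$, Laplacian $\Delta_g$ and measure $d\mu=W\,dx$. We often write $f,f'$ for $f(u),f'(u)$. Thus $\operatorname{div}\zeta=-f$, and

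$$\|du\|=s\le1,\qquad \|d\varphi\|\le|\nabla\varphi|,\qquad \langle\zeta,\nabla\varphi\rangle=W g(du,d\varphi),\qquad \langle\zeta,\nabla u\rangle=Ws^2=W-\Theta .$$

Stability reads
$$\int f'\varphi^2dx\le\int\Theta\|d\varphi\|^2dx.\tag{2.1}$$
By density, it holds for all $\varphi\in\operatorname{Lip}_c(\overline\Omega)$ that vanish on $\partial\Omega$. We assume $\operatorname{Ric}\ge0$ in $\Omega$ throughout.

We call the graph *parabolic* if there are $\varphi_j\in\operatorname{Lip}_c(\overline\Omega)$, with values in $[0,1]$ and eventually equal to $1$ on each compact set, such that $\int\|d\varphi_j\|^2d\mu\to0$. The "moderate energy growth" of [CFMMR] asks only that $\int s^2\|d\varphi_j\|^2d\mu\to0$. The monotonicity and splitting theorems in Sections 3 and 4 of that paper therefore give the following.

**Theorem 7** ([CFMMR]). *Let $u$ be a stable solution of (1.1) with parabolic graph. If a bounded Killing field on $\overline\Omega$ satisfies (1.2), then $(\Omega,u)$ splits.*

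We use the standard criterion for parabolicity.

**Lemma 8.** *Let $\rho\ge0$ be proper and locally Lipschitz on $\overline\Omega$, with $\|d\rho\|\le1$, and let $a(R)=\mu(\{\rho<R\})$. If $\int^\infty R\,dR/a(R)=\infty$, the graph is parabolic.*

*Proof.* The series $\sum4^k/a(2^k)$ diverges. Let $S$ be its sum over $j<k\le N$. Take a function of $\rho$ that equals $1$ up to $2^j$ and decreases linearly by $4^k/(S\,a(2^k))$ on $[2^{k-1},2^k]$, for $j<k\le N$. It has compact support and energy at most $4/S$. Now choose $N$ so that $S\ge j$. ∎

Where $\nabla u\ne0$, let $\nu=\nabla u/|\nabla u|$ and $\kappa=\operatorname{div}\nu$, and put
$$Q=|\mathrm{II}|^2+\Theta^2\big|\nabla^\top\log|\nabla u|\big|^2 .$$
Here $\mathrm{II}$ and $\nabla^\top$ refer to the level sets of $u$ in $M$. Note that $\kappa^2\le(n-1)Q$. We set $Q=\kappa=0$ at critical points. The next inequality goes back to [SZ, FSV].

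**Lemma 9.** *If $u$ is stable and $\varphi\in\operatorname{Lip}_c(\overline\Omega)$ vanishes on $\partial_\star\Omega$, then*
$$\int s^2Q\varphi^2d\mu\le\int s^2\|d\varphi\|^2d\mu.\tag{2.2}$$

*Proof.* Let $q=|\nabla u|$ and $\mathcal A=\Theta(I-\zeta\otimes\zeta)$. The Bochner formula [CFMMR, Section 4] gives
$$\operatorname{div}(\mathcal A\nabla q)+f'q\ge\Theta Qq\quad\text{on }\{q>0\}.$$
Put $q_\varepsilon=(q-\varepsilon)_+$, so that $q_\varepsilon\varphi$ vanishes on all of $\partial\Omega$. Multiplying by $q_\varepsilon\varphi^2$ and integrating,
$$\int\Theta Qqq_\varepsilon\varphi^2dx\le\int\Big(\Theta q_\varepsilon^2\|d\varphi\|^2-\Theta\|d(q_\varepsilon\varphi)\|^2+f'qq_\varepsilon\varphi^2\Big)dx.$$
By (2.1), the last two terms contribute at most $\varepsilon\int f'q_\varepsilon\varphi^2dx$. Let $\varepsilon\to0$ and use $\Theta q^2=Ws^2$. ∎

Since $\zeta=s\nu$, the equation says that $\partial_\nu s+s\kappa=-f$. Together with $\Theta^2+s^2=1$, this yields
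$$\partial_\nu\Theta=Ws(f+s\kappa),\qquad \operatorname{div}(\Theta\zeta)=(W-2\Theta)f+Ws^3\kappa.\tag{2.3}$$
The second identity holds at critical points too.

**Lemma 10.** *Let $u$ be stable, and let $0\le\sigma\in\operatorname{Lip}_c(\overline\Omega)$ vanish on $\partial_\star\Omega$. Suppose that $\|d\sigma\|\le2$ and that $f(u)\ge0$ on $\{\sigma>0\}$. Then, with $C_n=4+2\sqrt{n-1}$,*
$$\int f\sigma\,d\mu\le C_n\,\mu(\{\sigma>0\}).$$

*Proof.* Where $f\geq 0$, (2.3) gives $\operatorname{div}((\Theta-2)\zeta)\ge W(f-s|\kappa|)$. Since $\sigma\zeta=0$ on $\partial\Omega$,
$$\int f\sigma\,d\mu\le2\int\|d\sigma\|\,d\mu+\int s|\kappa|\sigma\,d\mu .$$
Estimate the last integral by Cauchy–Schwarz and (2.2). ∎

We shall also use the Jacobi equation. If $S$ is the shape operator of the graph, it reads
$$\Delta_g\Theta=-\big(\|S\|^2+\operatorname{Ric}(\zeta,\zeta)\big)\Theta+f's^2\le-\tfrac1nf^2\Theta+f's^2.\tag{2.4}$$
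When the $c_j$ are bounded, $\Theta_*=\inf_{\partial\Omega}\Theta$ is positive, and we define
$$\beta=(\Theta_*-\Theta)_+,\qquad \chi=(1-\Theta^2/\Theta_*^2)_+ .$$
Both functions vanish on $\partial\Omega$, and
$$\beta\le\chi\le C\beta,\qquad W(1-\chi)\le C,\qquad |\langle\zeta,\nabla\chi\rangle|\le C\|d\beta\|.\tag{2.5}$$
Testing (2.4) with $\beta\varphi^2$ gives, for all $\varphi\in\operatorname{Lip}_c(\overline\Omega)$,
$$\int\Big(\tfrac12\|d\beta\|^2+\tfrac1nf^2\Theta\beta\Big)\varphi^2d\mu\le\int\Big(2\beta^2\|d\varphi\|^2+(f')_+\beta\varphi^2\Big)d\mu.\tag{2.6}$$

## 3. Area growth in manifolds

In this section $u$ is a stable solution, $\partial\Omega\neq\emptyset$, and $R$ is large. Constants $C$ may depend on $u$ but not on $R$. We write $\psi=\min\{1,2-r/R\}_+$. Our goal is the following estimate.

**Proposition 11.** *In each of the cases (a), (b), (c) of Theorem 4,*
$$\mu(B_R\cap\{|u|<R\})\le C\,\mathcal V(16R).$$

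As in [FSV, CFMMR], we start from the weak form of the equation:
$$\int_\Omega\langle\zeta,\nabla\xi\rangle dx=\int_\Omega f\xi\,dx-\int_{\partial_\star\Omega}\xi\langle\zeta,\eta\rangle,\qquad\xi\in\operatorname{Lip}_c(\overline\Omega).\tag{3.1}$$

In cases (a) and (b), fix a large $T$ with $|u|<T$ on $\partial_\star\Omega$, and with $|b|<T$ in case (b). Suppose that $\xi=\Xi(u,r)$, where $\Xi$ is piecewise affine, has partial derivatives in $[-1,1]$, and vanishes for $u\le T$ and for $r\ge\rho$. Then (3.1) gives
$$\Big|\int\partial_u\Xi\,d\mu-\int f\xi\,dx\Big|\le2V(\rho).\tag{3.2}$$
Along a break line of $\Xi$, either adjacent affine piece may be used.

**Lemma 12.** *In cases (a) and (b), if $T$ is large enough, then*
$$\int_{B_R\cap\{|u|>T\}}(f\operatorname{sgn}u)_+\,dx\le CV(2R).$$

*Proof.* By symmetry it suffices to consider $\{u>T\}$. The claim is immediate if $u$ is bounded above, or under (T1) or (T3). So assume (T2).

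Let $\lambda=24C_n$, and take $T$ so large that $f>0$ and $|(1/f)'|\le1/(6\lambda)$ on $[T,\infty)$. Put
$$\Phi(\rho)=\int_{B_\rho\cap\{u>T\}}f\,dx,\qquad h_0=\lambda/f(T).$$
We claim that
$$\Phi(\rho)\le\tfrac14\Phi(\rho+5h)+\tfrac Ch V(\rho+5h)\qquad\text{for }0<h\le h_0.\tag{3.3}$$

This is clear if $f\le\lambda/h$ on $[T,\infty)$. Otherwise, let $t_0\ge T$ be the first point at which $f=\lambda/h$. Then $f\le2\lambda/h$ on $[T,t_0+3h]$, and $f\ge\lambda/(2h)$ on $[t_0,t_0+3h]$. Write $v=u-t_0$ and $V=V(\rho+5h)$, and set
$$E_1=B_{\rho+h}\cap\{h<v<2h\},\qquad E_2=B_{\rho+2h}\cap\{0<v<3h\}.$$
We make three estimates.

- By (3.2) with $\xi=\min\{v-h,\,h,\,\rho+h-r\}_+$, we have $h\Phi(\rho)\le\mu(E_1)+(2\lambda+2)V$.
- By Lemma 10 with $\sigma=\min\{v,\,3h-v,\,\rho+2h-r\}_+$, we have $\frac\lambda2\mu(E_1)\le C_n\mu(E_2)$.
- By (3.2) with $\xi=\min\{v,\,3h,\,\rho+5h-r\}_+$, we have $\mu(E_2)\le3h\Phi(\rho+5h)+2V$.

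Together they give (3.3). Iterating with $h=2^{-k}h_0$, $k\ge0$, we obtain $\Phi(R)\le C\sum_k2^{-k}\,V(R+10h_0)$. ∎

**Lemma 13.** *In cases (a) and (b), for every $L$ we have $\mu(B_R\cap\{|u|\le L\})\le C_L\mathcal V(4R)$.*

*Proof.* It suffices to bound $m=\int_{\{|u|<L\}}\psi^2d\mu$ for each $L>T+2$. Let $\gamma(t)=\max\{-L,\min\{t,L\}\}$.

In case (b), use $\xi=\psi^2(\gamma(u)-b)$ in (3.1). The left side is at least $m-CV(2R)$. By Lemma 12, $\int f\xi\,dx\le CV(4R)$. The boundary term is at most $C\mathcal H^{n-1}(\partial^b_\star\Omega\cap B_{2R})$. This proves the claim.

In case (a), choose a Lipschitz function $\gamma_0$, supported in $[-L+1,L-1]$, with $\gamma_0(t)=t$ on $[-T,T]$. The function
$$\xi=\psi^2\big(\gamma(u)-\gamma_0(u)(1-\chi)\big)$$
vanishes on $\partial_\star\Omega$. By (3.1), (2.5) and Lemma 12,
$$m\le CV(4R)+C\int_{\{|u|<L-1\}}\psi^2\|d\beta\|\,dx.$$
Inequality (2.6) with $\varphi=\psi^2\min\{1,L-|u|\}_+$ gives
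$$\int_{\{|u|<L-1\}}\psi^4\|d\beta\|^2d\mu\le Cm.$$
Hence $m\le CV(4R)+C\sqrt{V(4R)\,m}$, and so $m\le CV(4R)$. ∎

*Proof of Proposition 11.* **Cases (a) and (b).** Put $v=u-T$. By Lemma 13 and symmetry, it suffices to bound $\mu(B_R\cap\{1<v<R\})$ when $u$ is unbounded above.

*Under (T1)*, take $\xi=\min\{v,2R-r\}_+$. Then $f\xi\le C$, and (3.2) gives the bound.

*Under (T2)*, we have $1/f(t)=o(t)$. So there is $L$ such that $vf(u)\ge4C_n$ wherever $u>L$. Let
$$\ell=4R-r,\qquad \sigma=\min\{v,\ell-v\}_+,\qquad E=\{0<v\le\ell/2\}.$$
Since $f\sigma\ge0$, (3.2) with $\xi=\sigma$ gives $\mu(\{\sigma>0\})\le2\mu(E)+2V(4R)$. By Lemma 10,
$$4\mu(E\cap\{u>L\})\le2\mu(E)+2V(4R).$$
Therefore $\mu(E)\le2\mu(E\cap\{u\le L\})+V(4R)$. By Lemma 13 this is at most $C\mathcal V(16R)$.

*Under (T3)*, take $L$ from that condition and set $\gamma(t)=\int_0^L(1-y/L)f(t+y)^2dy$. For large $T$, both $\gamma$ and $\gamma'$ are bounded on $[T,\infty)$, and there
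$$f(t)^2+\gamma'(t)=\frac1L\int_t^{t+L}f^2\ge c>0.$$
By (2.3),
$$\operatorname{div}\big((f\Theta+\gamma(u))\zeta\big)\ge W(c-Cs|\kappa|)-C\quad\text{on }\{u>T\}.$$
Test this with $\varphi^2$, where $\varphi=\min\{v,\,1,\,2-v/R,\,2-r/R\}_+$. Young's inequality and (2.2) give
$$\int\varphi^2d\mu\le CV(2R)+C\int\|d\varphi\|^2d\mu.$$
Lemma 13 bounds the part of the last integral over $\{0<v\le1\}$. The remainder is at most $R^{-2}\mu(B_{2R}\cap\{0<v<2R\})$. Since $f$ is bounded, (3.2) with $\xi=\min\{v,4R-r\}_+$ bounds this by $CR^{-1}V(4R)$.

**Case (c).** After a reflection and a translation we may assume $u\ge0$. Let $\varphi=e^{-u/R}\psi$ and $m=\int\chi^2\varphi^2d\mu$. Using $\xi=\chi^2\varphi^2$ in (3.1), together with (2.5), we get
$$m\le CV(2R)+CR\int\big(\|d\beta\|+|f|\sqrt\beta\,\big)\varphi^2dx.$$
Since $\|d(\varphi^2)\|\le4\varphi/R$, inequality (2.6) applied to $\varphi^2$ gives
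$$\int\big(\|d\beta\|^2+f^2\beta\big)\varphi^4dx\le CR^{-2}m.$$
Thus $m\le CV(2R)+C\sqrt{V(2R)\,m}$, and $m\le CV(2R)$. Finally, at every point either $\chi\ge3/4$ or $W\le2/\Theta_*$. Hence $\mu(B_R\cap\{u<2R\})\le CV(2R)$. ∎

## 4. Area growth in the Euclidean plane

Let $u$ solve (1.1) in $\Omega\subset\mathbb R^2$, where $\Omega=\mathbb R^2$ is allowed. By the Jordan curve theorem, $\mathbb R^2\setminus\overline\Omega$ is a locally finite disjoint union of domains $D_j$ with $\partial D_j=\partial_j\Omega$.

Extend $u$ by $b_j$ on $D_j$, and define $W$, $g$, $\mu$ almost everywhere on $\mathbb R^2$ accordingly. Let $\mathrm d$ be the intrinsic distance of the extended graph, and let $\mathcal B_\rho(x)$ denote its open balls, with $\mathcal B_\rho=\mathcal B_\rho(0)$. This distance dominates the Euclidean one and is locally comparable to it. Hence it is proper and geodesic.

Fix a primitive $F$ of $f$, and consider the function used in [PP, LS],
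$$P=F(u)-\Theta\quad\text{on }\overline\Omega.$$
It is constant on each $\partial_j\Omega$. We extend it by that constant to $D_j$.

**Lemma 14.** *There is a locally Lipschitz map $\Lambda:\mathbb R^2\to\mathbb R^2$, of class $C^1$ on $\overline\Omega$ and on each $\overline{D_j}$, such that*
$$D\Lambda=\frac{\nabla u\otimes\nabla u}{W}-P\,I .$$

*Proof.* We must show that the forms $\zeta_i\,du-P\,dx_i$ are weakly closed. In $\Omega$, the identity $\Theta^2+|\zeta|^2=1$ gives $d\Theta=-u_1d\zeta_1-u_2d\zeta_2$. Consequently
$$d(\zeta_1du-P\,dx_1)=u_2(\operatorname{div}\zeta+f)\,dx_1\wedge dx_2=0,$$
and likewise for $i=2$. In $D_j$ the forms have constant coefficients. Their tangential traces on $\partial_j\Omega$ equal $-P\,dx_i$ from both sides. ∎

The next estimate does not use stability.

**Lemma 15.** *If $k\ge1$ and $|P|\le k$ on $\mathcal B_{3kR}$, then $\mu(\mathcal B_R)\le9\pi kR^2$.*

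*Proof.* Let $Y(x)=\Lambda(x)+2kx$. On $\mathcal B_{3kR}$, the symmetric matrix $DY$ has the eigenvalue $2k-P\in[k,3k]$ in the direction orthogonal to $\nabla u$. In the direction of $\nabla u$ it has the eigenvalue $2k-P+W-1/W\in[W,3kW]$. Hence, for every vector $w$,
$$\|w\|\le|DY\,w|\le3k\|w\|,\qquad\det DY\ge kW.\tag{4.1}$$
Since $DY\ge I$, the map $Y$ is locally strongly monotone there. It is therefore a local bi-Lipschitz homeomorphism.

Let $U$ be the Euclidean disc of radius $3kR$ about $Y(0)$. Lift the segment from $Y(0)$ to a point of $U$, starting at $0$. By (4.1), the $g$-length of the lift is at most the length of the segment. So the lift stays in a compact subset of $\mathcal B_{3kR}$ and can be completed. These lifts define a continuous map $G:U\to\mathcal B_{3kR}$ with $Y\circ G=\mathrm{id}$.

Any $x\in\mathcal B_R$ is joined to $0$ by a curve of $g$-length less than $R$. By (4.1) the image of this curve lies in $U$, so uniqueness of lifts gives $G(Y(x))=x$. Thus $Y$ maps $\mathcal B_R$ injectively into $U$. The area formula gives $k\,\mu(\mathcal B_R)\le\pi(3kR)^2$. ∎

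We now use stability to control $P$. On $\{\nabla u\ne0\}$ write locally $\nu=(\cos\phi,\sin\phi)$ and $\tau=(-\sin\phi,\cos\phi)$. The form $d\phi$ is well defined there, and we set it equal to zero elsewhere. We have $\partial_\tau\phi=\kappa$ and $\partial_\nu\phi=\partial_\tau\log|\nabla u|$. From (2.3),
$$\Theta\,\partial_\nu P=-s^2\partial_\tau\phi,\qquad \partial_\tau P=s^2\,\Theta\,\partial_\nu\phi .$$
The frame $(\Theta\nu,\tau)$ is $g$-orthonormal, so
$$Q=\|d\phi\|^2,\qquad g(dP,d\phi)=0,\qquad\|dP\|=s^2\|d\phi\|.\tag{4.2}$$

**Lemma 16.** *Let $u$ be stable, and suppose that $\mathcal B_\rho(x)\cap\partial_\star\Omega=\emptyset$. Then, with an absolute constant $C_0$,*
$$\mu(\mathcal B_{\rho/2}(x))\le C_0\rho^2,\qquad \operatorname{osc}_{\mathcal B_{\rho/8}(x)}P\le C_0 .$$

*Proof.* We may take $x=0$. By assumption, the extended function $u$ is locally $C^{1,1}$ in $\mathcal B_\rho$.

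**Step 1: the area.** Consider the form
$$\omega=\frac{u_1du_2-u_2du_1}{W(1+W)}=(1-1/W)\,d\phi .$$
Since $1-1/W\le s$, (2.2) and (4.2) give
$$\int\|\omega\|^2\varphi^2d\mu\le\int\|d\varphi\|^2d\mu\qquad\text{for all }\varphi\in\operatorname{Lip}_c(\mathcal B_\rho).\tag{4.3}$$

Let $u_\varepsilon$ be mollifications of $u$, with corresponding $g_\varepsilon,\mu_\varepsilon,\omega_\varepsilon$. On $\mathcal B_{7\rho/8}$ we have $g_\varepsilon\to g$ uniformly and $\omega_\varepsilon\to\omega$ in $L^4$. By the embedding $H_0^1\subset L^4$, for small $\varepsilon$ inequality (4.3) holds for $u_\varepsilon$, with a factor $9/4$ on the right, for all $\varphi\in\operatorname{Lip}_c(\mathcal B_{7\rho/8})$.

On a smooth graph, direct differentiation gives $d\omega=W^{-3}du_1\wedge du_2=K\,d\mu$, where $K$ is the Gauss curvature. Stokes' theorem and Cauchy–Schwarz therefore yield
$$-\int K_\varepsilon\varphi^2d\mu_\varepsilon\le3\int\|d\varphi\|_\varepsilon^2\,d\mu_\varepsilon.\tag{4.4}$$

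We recall [BC, Lemma 2.3]. On a complete non-compact orientable surface, let $\varrho$ be the distance from a point. If $\xi\in C^2[0,a]$ is non-increasing and convex with $\xi(a)=0$, then
$$\int_{\{\varrho<a\}}\big(K\xi^2(\varrho)+(\xi^2)''(\varrho)\big)\le2\pi\xi(0)^2 .$$
Apply this to $g_\varepsilon$ with $a=3\rho/4$ and $\xi(t)=(1-t/a)^3$, and take $\varphi=\xi(\varrho)$ in (4.4). Since $(\xi^2)''-3\xi'^2=3a^{-2}(1-t/a)^4$, we obtain
$$\int_{\{\varrho<a\}}(1-\varrho/a)^4d\mu_\varepsilon\le\tfrac{2\pi}3a^2 .$$
Letting $\varepsilon\to0$ proves the area bound. A linear cut-off in (2.2) then gives
$$\int_{\mathcal B_{\rho/4}}s^2\|d\phi\|^2d\mu\le C.\tag{4.5}$$

**Step 2: the oscillation.** By Sard's theorem, the critical values of $u$ in $\Omega$ form a null set. Hence so do the values of $P=F(u)-1$ at critical points of $u$. Outside $\Omega$, the function $P$ takes only countably many values. Apply Sard's theorem to $P\in C^2(\Omega)$ as well. For almost every $p$, the set $\{P=p\}$ is then a properly embedded one-dimensional manifold in $\mathbb R^2$, contained in $\Omega\cap\{\nabla u\neq0\}$, on which $dP\ne0$.

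Take such a $p$ in the interval $P(\mathcal B_{\rho/8})$, and let $\Gamma$ be a component of $\{P=p\}$ that meets $\mathcal B_{\rho/8}$. If $\Gamma$ leaves $\mathcal B_{\rho/4}$, its $g$-length in that ball is at least $\rho/8$.

Otherwise $\Gamma$ is a closed curve. By (4.2), the tangential derivative of $\phi$ has modulus $\|d\phi\|>0$. Thus $\nu$ turns monotonically along $\Gamma$, and $\int_\Gamma\|d\phi\|\ge2\pi$.

In both cases the integral of $\rho^{-1}+\|d\phi\|$ over $\Gamma\cap\mathcal B_{\rho/4}$ is at least $1/8$. The coarea formula and (4.2) give
$$\tfrac18\operatorname{osc}_{\mathcal B_{\rho/8}}P\le\int_{\mathcal B_{\rho/4}}s^2\|d\phi\|\big(\rho^{-1}+\|d\phi\|\big)d\mu .$$
By (4.5), the area bound and Cauchy–Schwarz, the right side is at most an absolute constant. ∎

**Proposition 17.** *Let $u$ be a stable solution of (1.1) in $\Omega\subset\mathbb R^2$ that is bounded on $\partial_\star\Omega$. Then $\mu(\mathcal B_R)=O(R^2\log R)$, and the graph is parabolic.*

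*Proof.* If $\partial_\star\Omega=\emptyset$, Lemma 16 gives quadratic growth directly.

Otherwise, let $\delta=\mathrm d(\cdot,\partial_\star\Omega)$. On $\{\delta\le1\}$ the function $u$ is bounded, and hence so is $P$. If $\delta(x)>1$, move a distance $\delta(x)/9$ along a shortest curve from $x$ to $\partial_\star\Omega$. This multiplies $\delta$ by $8/9$, and by Lemma 16 it changes $P$ by at most $C_0$. Repeating until $\delta\le1$, we find
$$|P(x)|\le C\log(2+\delta(x))\le C\log(2+\mathrm d(0,x)).$$
For large $R$ we therefore have $|P|\le k:=C\log R$ on $\mathcal B_{R^2}$, and this ball contains $\mathcal B_{3kR}$. Lemma 15 gives the area bound.

In both cases, parabolicity follows from Lemma 8. ∎

**Remark 18.** Proposition 17 does not use (1.2). In [CFMMR, Theorems 3 and 12], the set $\partial_\star\Omega$ has at most two components. There, the standing lower bound on $u$ and conditions (A)–(D) serve only to obtain moderate energy growth. They can therefore be deleted from both statements.

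## 5. Proof of the main theorems

*Proof of Theorem 1.* Combine Proposition 17 with Theorem 7. ∎

*Proof of Corollary 2.* By Proposition 17 and (2.2), $s\|d\phi\|\equiv0$. If $u$ is not constant, $\nu$ is therefore constant on some open set, and a directional derivative of $u$ vanishes there. That derivative solves the linearized equation. By unique continuation it vanishes everywhere. ∎

*Proof of Theorem 4.* By Proposition 11 and (1.3), Lemma 8 applies with $\rho=\max\{r,|u|\}$. Theorem 7 gives the conclusion. ∎

*Proof of Theorem 6.* Normalize $u=0$ on $\partial\Omega$, and let $\Theta_0$ be the boundary value of $\Theta$. The shape operator is $S=D\zeta$, with trace-free part $S^\circ=S+\frac H2I$. Put
$$E=\Theta-\Theta_0-\tfrac H2u .$$
From (2.4), $\Delta_gu=-H\Theta$ and $d\Theta=-du\circ S$, we get
$$\Delta_gE=-\Theta\|S^\circ\|^2,\qquad\|dE\|\le\|S^\circ\|,\qquad E=0\ \text{ on }\partial\Omega.\tag{5.1}$$
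Any $g$-subharmonic function $z\in C^1(\overline\Omega)$ that vanishes on $\partial\Omega$ satisfies
$$\int\|d(z_+\varphi)\|^2d\mu\le\int z_+^2\|d\varphi\|^2d\mu,\qquad\varphi\in\operatorname{Lip}_c(\overline\Omega).\tag{5.2}$$

**(i)** We may assume $H>0$. Since $\Theta>0$ satisfies (2.4),
$$\tfrac{H^2}2\int\varphi^2d\mu\le\int\|d\varphi\|^2d\mu\quad\text{for all }\varphi\in\operatorname{Lip}_c(\overline\Omega)\text{ vanishing on }\partial\Omega.\tag{5.3}$$

Take $z=-u$ or $z=-E$, and let $m(R)=\int_{\Omega\cap\mathcal B_R}z_+^2d\mu$. By (5.2) and (5.3), $m(R)\le CR^{-2}m(2R)$. On the other hand, $m$ grows at most polynomially by Proposition 17, because $|z|\le CR$ on $\mathcal B_R$. Hence $m\equiv0$, that is, $u\ge0$ and $E\ge0$.

It follows that $u\le2/H$, $E\le1$ and $\Theta\ge\Theta_0$. In particular, $g$ is uniformly comparable to the Euclidean metric.

Take $F(t)=Ht$ in Lemma 14, and define
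$$Z=\Lambda-\Theta_0x-u\zeta .$$
Then
$$DZ=E\,I-uS^\circ,\qquad\operatorname{div}Z=2E.$$
Since $DZ=0$ on the connected set $\partial\Omega$, we may add a constant so that $Z=0$ there.

The field $Z$ is bounded. Indeed, integrating the equation shows that $\Omega$ contains no disc of radius larger than $2/H$. Moreover, $Z+u\zeta$ vanishes on $\partial\Omega$ and has bounded differential.

For $\psi\in\operatorname{Lip}_c(\mathbb R^2)$, set
$$I_1=\int_\Omega E\psi^2dx,\qquad I_2=\int_\Omega u\|S^\circ\|^2\psi^2dx,\qquad D=\int_\Omega|\nabla\psi|^2dx .$$
Test (5.1) with $u\psi^2$, and then use (3.1) with $\xi=E\psi^2$. This gives
$$I_2=HI_1-2\int E\psi\langle\zeta,\nabla\psi\rangle dx+2\int u\psi\,g(dE,d\psi)\,d\mu\le HI_1+C\sqrt{I_1D}+C\sqrt{I_2D}.$$
So $I_2\le C(I_1+D)$. Applying (5.3) to the components of $\psi Z$,
$$\int|Z|^2\psi^2dx\le C(I_1+I_2+D)\le C(I_1+D).$$
Finally, since $\operatorname{div}Z=2E$,
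$$I_1=-\int\psi\langle Z,\nabla\psi\rangle dx\le C\sqrt{(I_1+D)D}.$$

Thus $I_1\le CD$, and logarithmic cut-offs give $E\equiv0$. By (5.1) the graph is totally umbilical, so it lies in a sphere. Hence $\Omega$ is bounded and $\partial\Omega$ is a circle.

**(ii)** Now $E$ is bounded. By (5.2) with $z=-E$ and parabolicity, $\Theta\ge\Theta_0$. Since $u$ is not constant, $\Theta_0<1$. We may therefore assume that $\partial_\eta u>0$, so that $\nu=\eta$ on $\partial\Omega$. By (2.3),
$$Ws^2\kappa=\partial_\eta\Theta\ge0\quad\text{on }\partial\Omega.$$
The closed connected set $\mathbb R^2\setminus\Omega$ is thus locally convex, and hence convex.

Suppose first that it is unbounded. Then it contains a half-line, say with direction $-X$, and $\langle\eta,X\rangle\ge0$. If this product vanishes identically, $\partial\Omega$ is a line, and we take $X=\eta$ instead. By Theorem 1, $\Omega$ is a half-plane and $u$ is one-dimensional, hence affine.

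Suppose now that it is compact. By parabolicity, the end of the graph is conformally a punctured disc. The Gauss map takes values in a hemisphere, so it extends across the puncture. The end is thus embedded and of finite total curvature. Such an end is asymptotic to a plane or to a catenoid, and its flux vector is parallel to its limit normal [Sc].

The flux vector can be computed along the boundary, where it equals
$$\int_{\partial\Omega}(\Theta_0\eta,\,s)=\big(0,\ s\,\mathcal H^1(\partial\Omega)\big).$$
This is vertical and non-zero. (Compare the balancing argument for maximal graphs in [La].) So the end is a vertical catenoidal end, and $u\to+\infty$. By the maximum principle, $u>0$ in $\Omega$.

Cui's theorem [Cu] states that a positive minimal graph over a planar domain with connected boundary, with zero Dirichlet data and constant Neumann data, is a half-plane or part of a vertical catenoid. This completes the proof. ∎
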